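\documentclass{amsart}
\usepackage{amssymb,esint}
\def\R{\mathbb R}
\def\cH{\mathcal H}
\def\eps{\varepsilon}
\def\loc{{\mathrm{loc}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[On the wave equation with nonlinear damping]
{On the wave equation with nonlinear damping and supercritical sources in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$\begin{cases}
u_{tt}-\Delta u+|u_t|^{m-2}u_t=f(u)&\text{in $(0,\infty)\times\Omega$,}\\
u=0&\text{on $(0,\infty)\times\partial\Omega$,}\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in $\Omega$,}
\end{cases}$$
where $\Omega\subset\R^N$ is bounded and $C^1$, $N\ge3$ and $m>2$. We prove that the damping lowers the effective dimension to $2/(m-2)$: when $f=0$, a bound $O(r^{N-\lambda})$ for the energy in balls of radius $r$, with $0<\lambda<N$, is propagated if and only if $\lambda\ge2/(m-2)$.

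For data obeying such a bound we deduce existence, uniqueness and continuous dependence under conditions on $f$ which do not involve $N$. When $m>3$ the local theory needs no growth condition at all. Solutions are global for all sources of order $p\le m$ and, when $m\ge3$, for all defocusing powers.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Presentation of the problem and literature overview}
This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+|u_t|^{m-2}u_t=f(u)&\text{in $(0,\infty)\times\Omega$,}\\
u=0&\text{on $(0,\infty)\times\partial\Omega$,}\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in $\Omega$,}
\end{cases}
\end{equation}
where $\Omega$ is a bounded open subset of $\R^N$ with $C^1$ boundary, $N\ge3$ and $m>2$. The model terms are $f(u)=\pm|u|^{p-2}u$, $p\ge2$, called focusing and defocusing according to the sign. Problem \eqref{P} is the Dirichlet case $\Gamma_1=\emptyset$ of the problem studied by Vitillaro \cite{V}, whose normalization of the exponents we keep. We set $r_\Omega=2N/(N-2)$ and $m'=m/(m-1)$.

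The existence theory starts with Lions and Strauss \cite{LS}. Georgiev and Todorova \cite{GT} treated subcritical sources, $p\le1+r_\Omega/2$. They proved that all solutions are global when $p\le m$, while in the focusing case some blow up when $p>m$. Existence for supercritical sources was obtained by Serrin, Todorova and Vitillaro \cite{STV}. Uniqueness and continuous dependence in dimension three are due to Bociu and Lasiecka \cite{BL1,BL2}.

The theory in \cite{V} includes hyperbolic dynamical boundary conditions. It gives existence under the restriction $p\le1+r_\Omega/m'$, so that $p<1+r_\Omega$ however strong the damping is. Its uniqueness theorem covers supercritical interior sources only when $N\le4$. For $N\ge5$ it stops at $p=2+2/(N-2)$.

Later improvements concern dimension three. Guo \cite{G} proved global well-posedness on the torus for $p\le\min\{m,2+2m/3\}$. Liu, Meng, Han and Zhang \cite{LMHZ}, developing an idea of Todorova and Yordanov \cite{TY}, treated dissipative terms with $p\le\min\{6,3m-2\}$ and $m\le6$. Other regularizing effects of the damping, for radial waves, were found in \cite{JMR,WY}. Without damping, complex valued solutions of the defocusing equation can blow up when $N\ge4$ and $p$ is large \cite{SWZ}.

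Apart from short time results for smooth solutions, all the uniqueness theorems known to us bound $p$ in terms of $N$, through the Sobolev embedding of the energy space. Our aim is to remove this dependence. We show that the damping prevents the energy from concentrating, so that $N$ can be replaced by $2/(m-2)$ in the Sobolev exponent.

\subsection{Function spaces and main assumptions}
All functions defined in $\Omega$, including $f(u)$, are extended by zero to $\R^N$. For $0<\lambda\le N$ we use the Morrey norm
$$[h]_\lambda=\sup_{x\in\R^N,\ r>0}\ r^\lambda\fint_{B_r(x)}|h|.$$
Let $\cH=H^1_0(\Omega)\times L^2(\Omega)$, with $\|(u_0,u_1)\|_\cH^2=\int(|\nabla u_0|^2+u_1^2)$. Our phase space $\cH_\lambda$ consists of the $U_0=(u_0,u_1)\in\cH$ such that
$$\|U_0\|_{\cH_\lambda}^2:=\big[\,|\nabla u_0|^2+u_1^2\,\big]_\lambda<\infty .$$
Thus $\cH_N=\cH$. By H\"older's inequality $\cH_\lambda$ contains $W^{1,s}_0(\Omega)\times L^s(\Omega)$ for $s=2N/\lambda$. The \emph{effective dimension} is
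$$\lambda_m=\frac2{m-2}.$$
It is the value of $\lambda$ for which the norm of $\cH_\lambda$ is invariant under the scaling $u\mapsto r^{(3-m)/(m-2)}u(rt,rx)$ of the equation with $f=0$.

We shall also deal with the forced problem
\begin{equation}\label{F}
u_{tt}-\Delta u+|u_t|^{m-2}u_t=F\quad\text{in $Q_T:=(0,T)\times\Omega$},\qquad U(0)=U_0,
\end{equation}
where $U=(u,u_t)$ and $F\in L^{m'}(Q_T)$. A \emph{weak solution} of \eqref{F} is a distributional solution with $U\in C([0,T];\cH)$ and $u_t\in L^m(Q_T)$. A weak solution of \eqref{P} in $[0,T]$ is a weak solution of \eqref{F} with $F=f(u)\in L^{m'}(Q_T)$. It is an \emph{$\cH_\lambda$-solution} if moreover $\sup_{[0,T]}\|U(t)\|_{\cH_\lambda}<\infty$. In a half-open interval these properties are required on compact subintervals.

Our assumptions are the following.
\begin{itemize}
\item[(I)] $\min\{\lambda_m,N\}\le\lambda\le N$.
\item[(II)] $f\in C^{0,1}_\loc(\R)$. If $\lambda\ge2$ there is also $p\ge2$ such that
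\begin{equation}\label{growth}
|f'(s)|\le C(1+|s|^{p-2})\ \text{ a.e.},\qquad (p-1)(\lambda-2)\le\lambda .
\end{equation}
\end{itemize}
For $\lambda>2$, condition \eqref{growth} says that $f$ would be subcritical if the dimension were $\lambda$. For $\lambda=\lambda_m$ its second inequality reads
$$(p-1)(3-m)\le1,$$
which holds for all $p\le m$, and for all $p$ when $m\ge3$. The global results need one more assumption.
\begin{itemize}
\item[(III)] Condition \eqref{growth} holds (also if $\lambda<2$), and either
$$\text{(a)}\ \ p\le m,\qquad\text{or}\qquad\text{(b)}\ \ \lim_{|s|\to\infty}\frac{f(s)}{|s|^{p-2}s}\in(-\infty,0).$$
\end{itemize}

\subsection{Local analysis}
Everything rests on the following estimate.

\begin{thm}[\bf Propagation of Morrey bounds]\label{T1}\leavevmode
\begin{itemize}
\item[(i)] If \textup{(I)} holds, the weak solution of \eqref{F} satisfies
\begin{equation}\label{key}
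\sup_{0\le t\le T}\|U(t)\|^2_{\cH_\lambda}\le C_T\Big(1+\|U_0\|_{\cH_\lambda}^2+\Big[\int_0^T|F|^{m'}dt\Big]_\lambda\Big).
\end{equation}
The constant $C_T\ge1$ depends only on $\Omega,m,\lambda,T$ and is nondecreasing in $T$. It is independent of $T$ when $\lambda<m\lambda_m$.
\item[(ii)] If $0<\lambda<\min\{\lambda_m,N\}$, there are solutions $u_j$ of \eqref{F} with $F=0$ and data in $C_c^\infty(\Omega)$, and times $t_j\to0$, such that $\|U_j(0)\|_{\cH_\lambda}=1$ and $\|U_j(t_j)\|_{\cH_\lambda}\to\infty$.
\end{itemize}
\end{thm}

When $m>3$ we have $\lambda_m<2$. By Morrey's theorem, solutions of \eqref{F} with Lipschitz $u_0$ and bounded $u_1,F$ are then bounded, and H\"older continuous in $x$ with exponent $(m-3)/(m-2)$, in every dimension.

\begin{thm}[\bf Local existence--uniqueness and continuation]\label{T2}
Let \textup{(I--II)} hold and $U_0\in\cH_\lambda$. Then:
\begin{itemize}
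\item[(i)] problem \eqref{P} has a unique maximal $\cH_\lambda$-solution $u$, defined in $[0,T_{\max})$, and $u$ satisfies the energy identity;
\item[(ii)] if $T_{\max}<\infty$ then $\|U(t)\|_{\cH_\lambda}\to\infty$ as $t\to T_{\max}$, and when $\lambda<2$ also $\limsup_{t\to T_{\max}}\|u(t)\|_\infty=\infty$;
\item[(iii)] if \eqref{growth} holds with $p\le m$, every weak solution with data $U_0$ coincides with $u$ where both are defined.
\end{itemize}
\end{thm}

\begin{thm}[\bf Local Hadamard well--posedness]\label{T3}
Let \textup{(I--II)} hold, and let $(U_{0n})$ be bounded in $\cH_\lambda$ and converge to $U_0$ in $\cH$. Let $u_n$ and $u$ be the corresponding maximal $\cH_\lambda$-solutions, and let $T<T_{\max}$. Then, for large $n$, the $U_n$ are defined in $[0,T]$ and uniformly bounded there in $\cH_\lambda$, and
$$\sup_{0\le t\le T}\|U_n(t)-U(t)\|_\cH\le C\|U_{0n}-U_0\|_\cH$$
with $C$ independent of $n$.
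\end{thm}

By interpolation, $U_n\to U$ in $C([0,T];\cH_{\lambda'})$ for every $\lambda'\in(\lambda,N]$.

\subsection{Global analysis}
\begin{thm}[\bf Global well--posedness]\label{T4}
Under assumptions \textup{(I--III)} we have $T_{\max}=\infty$ for every $U_0\in\cH_\lambda$.
\end{thm}

Taking $\lambda=\min\{\lambda_m,N\}$ we obtain the following result for the model terms.

\begin{cor}\label{C}
Let $N\ge3$ be arbitrary, $u_0\in W^{1,\infty}(\Omega)\cap H^1_0(\Omega)$ and $u_1\in L^\infty(\Omega)$.
\begin{itemize}
\item[(i)] If $f(u)=\pm|u|^{p-2}u$ and $2\le p\le m$, problem \eqref{P} has exactly one global weak solution.
\item[(ii)] If $f(u)=-|u|^{p-2}u$, $m\ge3$ and $p\ge2$ is arbitrary, problem \eqref{P} has exactly one global $\cH_{\lambda_m}$-solution. When $m>3$ it is bounded in $Q_T$ for every $T$.
\end{itemize}
\end{cor}

Part (i) is the global theorem of Georgiev and Todorova without any Sobolev restriction. By their blow--up result, the condition $p\le m$ cannot be dropped for the focusing sign.

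\subsection{Overall conclusions and paper organization}
Table 1 summarizes the results. Only its first row, which is classical, involves $N$ in the conditions on $f$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\multicolumn{3}{c}{\textsc{Table 1.} Main results for $\lambda=\min\{\lambda_m,N\}$}\\ \hline
damping&local well--posedness&global well--posedness\\ \hline
$2<m\le2+2/N$&$p\le1+r_\Omega/2$&$p\le m$; defocusing, $p\le1+r_\Omega/2$\\ \hline
$2+2/N<m<3$&$p\le1+\frac1{3-m}$&$p\le m$; defocusing, $p\le1+\frac1{3-m}$\\ \hline
$m=3$&every $p$&$p\le m$; defocusing, every $p$\\ \hline
$m>3$&every $f\in C^{0,1}_\loc(\R)$&$p\le m$; defocusing, every $p$\\ \hline
\end{tabular}
\end{table}

The price paid is that the data must belong to $\cH_\lambda$. Also, for $N=3,4$ and $m$ close to $2+2/N$, some of the earlier results allow larger $p$. We do not treat dynamical boundary conditions.

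The idea behind Theorem \ref{T1} is the following. Where the energy greatly exceeds the scale invariant size, the damping dominates the inertia. After a suitable rescaling the solution then approaches an ancient solution of $|v_t|^{m-2}v_t=\Delta v$. The velocity $v_t$ solves a fast diffusion equation, and we prove that it vanishes. To start the argument we need a finite Morrey norm, which we get by truncating the damping and ignoring the scales below one determined by the truncation.

Deriving a priori bounds from rescaling and a Liouville theorem is a classical scheme \cite{GS,Si}. Our local bound for $v_t$ is in the spirit of Herrero and Pierre \cite{HP}. Rescaling and localized energies in an overdamped regime were recently used by Kaabi \cite{K} to estimate lifespans.

Sections \ref{S2} and \ref{S3} contain background material and preliminary estimates. Section \ref{S4} proves Theorem \ref{T1}--(i). Sections \ref{S5}, \ref{S6} and \ref{S7} deal with local existence, well--posedness and global existence. Theorem \ref{T1}--(ii) is proved in Appendix \ref{SA}.

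\section{Background}\label{S2}

\subsection{Notation}
We write $P(s)=|s|^{m-2}s$ and $\beta=\lambda/2$. We set $\lambda^*=2\lambda/(\lambda-2)$ if $\lambda>2$, and $\lambda^*=\infty$ otherwise. The symbol $B_r$ stands for any ball of radius $r$, and $B_{2r}$ for the concentric double. If $h$ is supported in $\overline\Omega$ and $\lambda\le\mu\le N$, then $\|h\|_1\le C[h]_\mu\le C[h]_\lambda$, and balls of radius $r\ge1$ contribute at most $C\|h\|_1$ to $[h]_\lambda$.

\subsection{Weak solutions of the forced problem}
\begin{lem}\label{Lid}
Let $\ell\ge2$, $U\in L^\infty(0,T;\cH)$, $u_t\in L^\ell(Q_T)$ and $\xi:=u_{tt}-\Delta u\in L^{\ell'}(Q_T)$. Then $U\in C([0,T];\cH)$, and the equation can be tested with any function in $C([0,T];H^1_0)\cap C^1([0,T];L^2)\cap L^\ell(Q_T)$. Moreover, for $\chi\in C^\infty(\R^N)$ and $0\le s\le t\le T$,
$$\frac12\int(u_t^2+|\nabla u|^2)\chi\,\Big|_s^t=\int_s^t\!\!\int\big(\xi u_t\chi-u_t\nabla u\cdot\nabla\chi\big).$$
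\end{lem}
For $\chi=1$ this is classical, see \cite{St} and \cite[Lemma 2.1]{V}. The general identity follows by applying that case to $u\pm\chi u$ and subtracting.

Problem \eqref{F} has exactly one weak solution for every $U_0\in\cH$ and $F\in L^{m'}(Q_T)$, see \cite{LS}. Let $u,\tilde u$ correspond to forces $F,\tilde F$, and put $w=u-\tilde u$, $W=(w,w_t)$. Lemma \ref{Lid} gives
\begin{equation}\label{diff}
\tfrac12\|W(t)\|_\cH^2+2^{2-m}\int_0^t\|w_t\|_m^m\le\tfrac12\|W(0)\|_\cH^2+\int_0^t\!\!\int(F-\tilde F)w_t .
\end{equation}
Hence the solution in $C([0,T];\cH)$ depends continuously on $F\in L^{m'}(Q_T)$, and
\begin{equation}\label{diff2}
\|W(t)\|_\cH\le\|W(0)\|_\cH+\int_0^t\|F-\tilde F\|_2 .
\end{equation}

\subsection{Morrey spaces}
We put $z^{(r)}(x)=\fint_{B_r(x)}z$ and $z^{(0)}=z$. The next lemma is a variant, with a smallest scale $\delta$, of the embeddings of Morrey and Adams \cite{A}.

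\begin{lem}\label{Lmor}
Let $\delta\ge0$ and $z\in H^1_\loc(\R^N)$, and suppose that $\fint_{B_r}|\nabla z|^2\le M^2r^{-\lambda}$ for all balls with $r\ge\delta$. Then, for these balls and $1\le s<\lambda^*$,
$$\Big(\fint_{B_r}|z^{(\delta)}-z^{(r)}|^s\Big)^{1/s}\le C_sMr^{1-\beta}.$$
If $\lambda>2$ and $z$ has compact support, then $|z^{(r)}|\le CMr^{1-\beta}$. If $\lambda<2$ and $\delta=0$, then $|z(x)-z(y)|\le CM|x-y|^{1-\beta}$.
\end{lem}
\begin{proof}
Let $\delta\le\rho\le\rho'\le2\rho$ and $d=z^{(\rho)}-z^{(\rho')}$. Poincar\'e's inequality gives $|d|\le CM\rho^{1-\beta}$ everywhere. If $\rho'\le r$ we also have $\|d\|_{L^2(B_r)}\le C\rho\|\nabla z\|_{L^2(B_{2r})}$. By interpolation, for $s\ge2$,
$$\Big(\fint_{B_r}|d|^s\Big)^{1/s}\le CMr^{1-\beta}(\rho/r)^{1-\beta(1-2/s)} .$$
The last exponent is positive when $s<\lambda^*$, so we can sum over dyadic scales between $\delta$ and $r$. The second assertion follows by summing the pointwise bound over $\rho\ge r$. The third is Morrey's theorem.
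\end{proof}

\begin{lem}\label{LFP}\leavevmode
\begin{itemize}
\item[(i)] Let $s>1$ and $a\ge0$, and suppose that $r^2(\fint_{B_r}a^s)^{1/s}\le L$ for all balls with $r\le1$. Then $\int aw^2\le C_sL\|w\|^2_{H^1}$ for all $w\in H^1(\R^N)$.
\item[(ii)] Let $\lambda>2$, $p\ge2$ and $(p-1)(\lambda-2)\le\lambda$. Suppose that
\begin{equation}\label{Ls}
\Big(\fint_{B_r}|z|^s\Big)^{1/s}\le C_sMr^{1-\beta}\quad\text{for all balls and all $1\le s<\lambda^*$.}
\end{equation}
Then $\||z|^{p-2}w\|_2\le CM^{p-2}\|w\|_{H^1}$.
\end{itemize}
\end{lem}
Part (i) is the Fefferman--Phong inequality \cite{Fe,CF}, localized by a partition of unity. Part (ii) is the case $a=|z|^{2(p-2)}$, since $2(p-2)<\lambda^*$ and $(p-2)(\beta-1)\le1$. By Lemma \ref{Lmor}, condition \eqref{Ls} holds when $\lambda>2$, $z\in H^1_0(\Omega)$ and $[|\nabla z|^2]_\lambda\le M^2$.

\section{Preliminaries}\label{S3}

\subsection{Truncated damping}
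For $0<k\le\infty$ we set
$$P_k(s)=\min\{|s|,k\}^{m-2}s,\qquad D_k(s)=P_k(s)s .$$
For $0<V\le k$, $|y|\le k^{m-1}$ and $\eta>0$ we have
\begin{gather}
|P_k(s)|^{m'}\le D_k(s),\quad P_k(s)^2\le k^{m-2}D_k(s),\quad V^{m-2}s^2\le V^m+D_k(s),\label{el1}\\
y^2\le k^{m-2}|y|^{m'},\qquad|ys|\le\eta D_k(s)+C_\eta|y|^{m'}.\label{el2}
\end{gather}
Only the last inequality needs a comment. It is trivial if $|y|\le\eta|P_k(s)|$, and otherwise $|s|\le\max\{(|y|/\eta)^{1/(m-1)},\,k^{2-m}|y|/\eta\}$.

Given $\kappa\in[1,\infty]$, we put $\ell=m$ if $\kappa=\infty$, and $\ell=2$ otherwise. We shall use Minty's monotonicity argument in the following form.

\begin{lem}\label{Lminty}
On a finite measure space, let $\int D_{\kappa_n}(\phi_n)$ be bounded, with $1\le\kappa_n\to\kappa$. Along a subsequence $\phi_n\rightharpoonup\phi$ in $L^2$ and $P_{\kappa_n}(\phi_n)\rightharpoonup\xi$ in $L^{\ell'}$, and $\phi\in L^\ell$. If $\limsup\int D_{\kappa_n}(\phi_n)\le\int\xi\phi$, then $\xi=P_\kappa(\phi)$.
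\end{lem}
\begin{proof}
The weak limits exist by \eqref{el1}. If $\kappa=\infty$, the part of $\phi_n$ where $|\phi_n|\le\kappa_n$ is bounded in $L^m$ and the rest tends to zero in $L^2$, so $\phi\in L^m$. For bounded $\zeta$ we pass to the limit in $\int(P_{\kappa_n}(\phi_n)-P_{\kappa_n}(\zeta))(\phi_n-\zeta)\ge0$ and get $\int(\xi-P_\kappa(\zeta))(\phi-\zeta)\ge0$. By density this holds for $\zeta\in L^\ell$. Take $\zeta=\phi\pm\tau\zeta_1$, divide by $\tau$ and let $\tau\to0^+$.
\end{proof}

\subsection{Local energy estimates}
We consider, with the Dirichlet condition in a bounded $C^1$ open set, the equation
\begin{equation}\label{G}
\eps u_{tt}-\Delta u+P_k(u_t)+\Psi'(u)=F,\qquad F\in L^{m'},\quad|F|\le k^{m-1},
\end{equation}
where $\eps>0$, $\Psi\ge0$ and $\Psi(0)=0$. Its energy density is
$$e=\tfrac\eps2u_t^2+\tfrac12|\nabla u|^2+\Psi(u).$$
Solutions are required to have $U$ continuous in the energy space and $e(0)$, $D_k(u_t)$ integrable. We always have either $\Psi=0$, or $k=\infty$ and $\Psi'(u)\in L^{m'}$. Then Lemma \ref{Lid} yields, up to the boundary,
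\begin{equation}\label{loc}
\int e\chi\,\Big|_s^t+\int_s^t\!\!\int D_k(u_t)\chi=\int_s^t\!\!\int\big(Fu_t\chi-u_t\nabla u\cdot\nabla\chi\big).
\end{equation}
Taking $\chi=1$ and using \eqref{el2} we get
\begin{equation}\label{glob}
\int e(t)+\frac12\int_0^t\!\!\int D_k(u_t)\le\int e(0)+C\int_0^t\!\!\int|F|^{m'}.
\end{equation}

\begin{lem}\label{Lcac}
There is $C=C(N,m)$ such that, for every ball, $s<t$ and $0<V\le k$,
\begin{multline*}
\fint_{B_R}e(t)+\int_s^t\!\fint_{B_R}D_k(u_t)\\
\le C\fint_{B_{2R}}e(s)+C\int_s^t\!\fint_{B_{2R}}\big(|F|^{m'}+V^m+R^{-2}V^{2-m}|\nabla u|^2\big).
\end{multline*}
\end{lem}
\begin{proof}
Take $\chi=\psi^2$ in \eqref{loc}, with $\psi$ a standard cut--off between $B_R$ and $B_{2R}$. We have
$$|u_t\nabla u\cdot\nabla\chi|\le\tfrac14V^{m-2}u_t^2\psi^2+4V^{2-m}|\nabla u|^2|\nabla\psi|^2 .$$
Now use the last inequalities in \eqref{el1} and \eqref{el2}.
\end{proof}

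\subsection{The source term}
When (I) and \eqref{growth} hold we fix $\mu$ such that
\begin{equation}\label{mu}
\lambda\le\mu\le N,\qquad\mu>2,\qquad(p-1)(\mu-2)\le\lambda .
\end{equation}
We take $\mu=\lambda$ if $\lambda>2$, and $\mu$ close to $2$ otherwise.

\begin{lem}\label{Lsource}
Let \textup{(I--II)} hold, and let $z,\tilde z\in H_0^1(\Omega)$ satisfy $[|\nabla z|^2]_\lambda\le M^2$ and $[|\nabla\tilde z|^2]_\lambda\le M^2$. There is $L_M$, independent of $z,\tilde z$, such that
\begin{gather}
\|f(z)-f(\tilde z)\|_2\le L_M\|\nabla(z-\tilde z)\|_2,\label{lip}\\
\fint_{B_r}|f(z)|^{m'}\le L_Mr^{-\beta m'}\ \text{ for $r\le1$},\qquad[|f(z)|^{m'}]_\lambda\le L_M.\label{fmor}
\end{gather}
When \eqref{growth} holds, it is enough to assume the bounds with $\mu$ in place of $\lambda$.
\end{lem}
\begin{proof}
If $\lambda<2$, then $|z|,|\tilde z|\le CM$ by Lemma \ref{Lmor}, and everything is clear. Assume \eqref{growth} and the bounds with exponent $\mu$. Then \eqref{lip} follows from Lemma \ref{LFP}--(ii), applied with $\mu$. Since $(p-1)m'<\mu^*$, estimate \eqref{Ls} gives $\fint_{B_r}|z|^{(p-1)m'}\le Cr^{-(p-1)(\mu-2)m'/2}$. Now \eqref{mu} and $\beta m'<\lambda$ give \eqref{fmor}.
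\end{proof}

\section{A key estimate}\label{S4}
In the first two subsections we assume $\lambda_m\le\lambda<\min\{N,m\lambda_m\}$ and set
$$\gamma=\frac{1+\beta}{m-1},\qquad\sigma=2-\gamma(m-2).$$
Then
\begin{equation}\label{exps}
0<\sigma<2,\qquad\gamma m=\lambda+\sigma,\qquad m<\lambda^*,\qquad\beta(m-2)\ge1 .
\end{equation}
After rescaling, $R^{-\gamma}$ and $R^\sigma$ will be the velocity and the time associated with the length $R$.

\subsection{A Liouville theorem}
\begin{lem}\label{Liou}
Let $\kappa\in[1,\infty]$, $\delta=\kappa^{-1/\gamma}$ and $\Lambda\ge0$. Let $v\in H^1_\loc((-\infty,0]\times\R^N)$ and $\phi=v_t$ satisfy
\begin{equation}\label{limit}
P_\kappa(\phi)+\Lambda|v|^{p-2}v=\Delta v
\end{equation}
in distributions. Suppose that, for all balls with $R>\delta$ and a.e.\ $t<0$,
\begin{equation}\label{Lb}
\fint_{B_R}|\nabla v(t)|^2+\int_{t-R^\sigma}^t\fint_{B_R}D_\kappa(\phi)\le CR^{-\lambda}.
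\end{equation}
If $\Lambda>0$, suppose also that $\kappa=\infty$ and that $v(t)$ satisfies the hypotheses of Lemma \ref{LFP}--(ii), uniformly in $t$. Then $\nabla v=0$ and $\Lambda v=0$.
\end{lem}
\begin{proof}
We have $\phi\in L^\ell_\loc$. Both terms on the left of \eqref{limit} are in $L^{\ell'}_\loc$, because $(p-1)m'<\lambda^*$ when $\Lambda>0$. The gradient bound in \eqref{Lb} holds for every $t\le0$ by weak continuity. Put $c=\Lambda(p-1)|v|^{p-2}\ge0$. Lemma \ref{LFP}--(ii) gives $\|c(t)w\|_2\le C\|w\|_{H^1}$.

\smallskip\noindent{\bf Step 1: $\nabla\phi\in L^2_\loc$.}
For $0<h<1$ let
$$y(t)=\frac1h\int_t^0e^{(t-s)/h}\phi(s)\,ds .$$
Then $hy_t=y-\phi$, and $y\to\phi$ in $L^\ell_\loc$ as $h\to0$. An integration by parts in $s$ shows that $h\nabla y$ is bounded in $L^\infty_\loc(L^2_\loc)$, uniformly in $h$.

Let $\psi\in C_c^\infty((-\infty,0)\times\R^N)$, $\chi=\psi^2$ and $X=\|\psi\nabla y\|_{L^2}<\infty$. Integrating by parts and using $\nabla\phi=\nabla y-h\nabla y_t$ we obtain
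$$\iint\Delta v\,(y\chi)_t=X^2+\frac h2\iint|\nabla y|^2\chi_t-\iint\phi\,(\nabla y\cdot\nabla\chi+y\Delta\chi).$$
This identity is justified by mollifying $v$ in $x$, since all its terms pass to the limit. Its right side is at least $X^2-C(1+X)$, with $C$ independent of $h$.

We bound the left side through \eqref{limit}. Since $(P_\kappa(y)-P_\kappa(\phi))y_t\ge0$,
$$\iint P_\kappa(\phi)y_t\chi\le\iint P_\kappa(y)y_t\chi=-\iint\Big(\int_0^yP_\kappa\Big)\chi_t\le C .$$
Also $\iint P_\kappa(\phi)y\chi_t\le C$, and
$$\iint\Lambda|v|^{p-2}v\,(y\chi)_t=-\iint c\,\phi y\chi\le\|\phi\psi\|_{L^2}\|cy\psi\|_{L^2}\le C(1+X).$$
Hence $X\le C$, and the claim follows as $h\to0$. As a consequence $c\phi\in L^2_\loc$.

\smallskip\noindent{\bf Step 2: a level set inequality.}
For $\theta\ge0$ let $E_\theta(s)=\int_0^sP_\kappa'(\tau)(\tau-\theta)_+\,d\tau$. Subtracting \eqref{limit} at the times $t$ and $t-h$ gives
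$$P_\kappa(\phi(t))-P_\kappa(\phi(t-h))=\Delta\int_{t-h}^t\phi-\int_{t-h}^tc\phi .$$
Let $\psi=\psi(x)$ be Lipschitz with compact support. We test with $h^{-1}(\phi(t)-\theta)_+\psi^2$ times a nonnegative cut--off in time. As in \cite{AL} we use the inequality
$$(P_\kappa(s)-P_\kappa(s'))(s-\theta)_+\ge E_\theta(s)-E_\theta(s').$$
Letting $h\to0$ and discarding the term $c\phi(\phi-\theta)_+\psi^2\ge0$, we get in distributions
\begin{equation}\label{level}
\frac d{dt}\int E_\theta(\phi)\psi^2+\int\big|\nabla\big(\psi(\phi-\theta)_+\big)\big|^2\le\int(\phi-\theta)_+^2|\nabla\psi|^2 .
\end{equation}
The same holds for $-\phi$.

\smallskip\noindent{\bf Step 3: bounds at fixed times.}
The function $E_0(|s|)$ is comparable with $D_\kappa(s)$. Let $R>\delta$ and $V=R^{-\gamma}\le\kappa$. By \eqref{el1} and \eqref{exps},
$$R^{-2}\phi^2\le R^{-\sigma}\big(R^{-\gamma m}+D_\kappa(\phi)\big).$$
We apply \eqref{level} to $\pm\phi$, with $\theta=0$ and $\psi$ a cut--off between $B_R$ and $B_{2R}$. We integrate from $s$ to $t$, average over $s\in(t-R^\sigma,t)$ and use \eqref{Lb}. For a.e.\ $t$ this gives
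\begin{equation}\label{fixed}
\fint_{B_R}D_\kappa(\phi(t))\le CR^{-\gamma m}\qquad\text{for all balls with $R>\delta$.}
\end{equation}

Let $a=\min\{|\phi(t)|,\kappa\}^{m-2}$, so that $a^{m/(m-2)}\le D_\kappa(\phi(t))$. For every ball
$$\Big(\fint_{B_R}a^{m/(m-2)}\Big)^{(m-2)/m}\le CR^{\sigma-2}.$$
Indeed this follows from \eqref{fixed} if $R>\delta$, and from $a\le\kappa^{m-2}=\delta^{\sigma-2}$ if $R\le\delta$. Since $\sigma>0$, Lemma \ref{LFP}--(i) gives
\begin{equation}\label{FPa}
\int aw^2\le C\|w\|_{H^1}^2,\qquad\text{uniformly in $t$.}
\end{equation}

\smallskip\noindent{\bf Step 4: conclusion.}
Fix $\theta>0$. By \eqref{fixed} there is $R_\theta$, independent of $t$, such that $\{\phi(t)>\theta\}$ fills at most half of any ball of radius $R_\theta$. Poincar\'e's inequality in these balls, integrated over their centers, gives
\begin{equation}\label{poi}
\int w^2\le C_\theta\int|\nabla w|^2\quad\text{if $w\in H^1(\R^N)$ vanishes where $\phi(t)\le\theta$.}
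\end{equation}
Take $\psi=e^{-\eta|x|}$ with $\eta^2C_\theta=1/2$, and put $w=\psi(\phi-\theta)_+$ and $Y=\int E_\theta(\phi)\psi^2$. By \eqref{fixed}, both $Y$ and $\int w^2$ are bounded on $(-\infty,0)$. Hence \eqref{level} extends to this $\psi$ by approximation, and with \eqref{poi} it gives
$$Y'+\tfrac12\int|\nabla w|^2\le0 .$$
On the other hand $E_\theta(\phi)\le\frac{m-1}2a(\phi-\theta)_+^2$, so \eqref{FPa} and \eqref{poi} give $Y\le C\int|\nabla w|^2$. Thus $Y'\le-Y/C$. As $Y$ is bounded on $(-\infty,0)$, it vanishes, that is $\phi\le\theta$. Since $\theta$ is arbitrary and the argument applies to $-\phi$, we get $\phi=0$.

Now $v$ is stationary. If $\Lambda=0$, then $\nabla v$ is harmonic, and it vanishes by \eqref{Lb} and the mean value property. If $\Lambda>0$, then $v^2$ is subharmonic, and it vanishes by \eqref{Ls} because $\beta>1$.
\end{proof}

\subsection{The rescaling argument}
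We consider solutions of \eqref{G} in $Q_T$, with $\eps=1$, in one of two cases:
\begin{itemize}
\item[(A)] $k<\infty$ and $\Psi=0$;
\item[(B)] $k=\infty$, $\lambda>2$ and $\Psi'(s)=b(s)|s|^{p-2}s$, where $p\ge2$, $(p-1)(\lambda-2)\le\lambda$, and $b$ is continuous, positive, and tends to some $b_\infty\in(0,\infty)$ as $|s|\to\infty$.
\end{itemize}
Case (B) is needed only for global existence. We put
$$K=1+[e(0)]_\lambda+\Big[\int_0^T|F|^{m'}dt\Big]_\lambda .$$

\begin{prop}\label{Pkey}
There is $C_0\ge2$, depending only on $\Omega,m,\lambda,\Psi$, with the following property. Let $M^2\ge C_0K$ and $\delta=(Mk^{1-m})^{1/(1+\beta)}$, so $\delta=0$ if $k=\infty$. If
\begin{equation}\label{hyp}
r^\lambda\fint_{B_r}e(t)\le M^2\quad\text{for all $t\in[0,T]$ and all balls with $r\ge\delta$,}
\end{equation}
then \eqref{hyp} holds with $M^2/2$ on the right side and the same $\delta$.
\end{prop}
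\begin{proof}
Suppose not. Then there is a sequence of solutions, all in case (A) or all in case (B), which satisfy \eqref{hyp} with $M_n^2\ge nK_n$, while the conclusion fails at a time $t_n$ in a ball $B_{r_n}(x_n)$. By \eqref{glob} we have $r_n^{N-\lambda}M_n^2\le CK_n$, so $r_n\to0$. We pass to subsequences without further mention.

\smallskip\noindent{\bf Step 1: rescaling.}
Define
$$G_n=M_nr_n^{-\beta},\qquad A_n=r_nG_n,\qquad V_n=(G_n/r_n)^{1/(m-1)},\qquad\tau_n=A_n/V_n .$$
Let $u_n$ be the $n$-th solution, evaluated at $(t_n+\tau_nt,\,x_n+r_nx)$ and divided by $A_n$. It is defined in $[-T_n,0]\times\Omega_n$, where $T_n=t_n/\tau_n$ and $\Omega_n=(\Omega-x_n)/r_n$. With $\phi_n=\partial_tu_n$, it solves
$$\eps_n\partial_t\phi_n-\Delta u_n+P_{\kappa_n}(\phi_n)+\Psi_n'(u_n)=F_n,\qquad|F_n|\le\kappa_n^{m-1}.$$
Here $\kappa_n=k_n/V_n$, the force has been divided by $V_n^{m-1}$, and $\Psi_n(s)=G_n^{-2}\Psi(A_ns)$. By \eqref{exps},
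$$\eps_n=\frac{r_n^2}{\tau_n^2}=\big(M_n^{m-2}r_n^{1-\beta(m-2)}\big)^{-2/(m-1)}\to0 .$$
In case (B) we have $A_n\to\infty$ and $\Psi_n'(s)=\Lambda_nb(A_ns)|s|^{p-2}s$, with $\Lambda_n=A_n^p/G_n^2$. So $\Psi_n(s)$ and $\Psi_n'(s)s$ are uniformly comparable with $\Lambda_n|s|^p$. In case (A) we set $\Lambda_n=0$.

Let $\delta_n\le1$ be the smallest scale in \eqref{hyp} divided by $r_n$. Its definition gives $\kappa_n=\delta_n^{-\gamma}\ge1$. The new energy density $e_n$ is the old one divided by $G_n^2$, and $\tau_nV_n^m=G_n^2$. Therefore
\begin{gather}
\fint_{B_R}e_n(t)\le R^{-\lambda}\ \text{ for $R\ge\delta_n$},\qquad\fint_{B_1(0)}e_n(0)>\tfrac12,\label{norm}\\
[e_n(-T_n)]_\lambda+\Big[\int_{-T_n}^0|F_n|^{m'}dt\Big]_\lambda\le\frac1n.\label{small}
\end{gather}

For $t<-T_n$ we put $u_n(t)=u_n(-T_n)$, $e_n(t)=e_n(-T_n)$ and $\phi_n=F_n=0$. Then \eqref{loc}, Lemma \ref{Lcac} and \eqref{norm} hold on all of $(-\infty,0]$. With $\xi_n=P_{\kappa_n}(\phi_n)-F_n$, the equation becomes
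\begin{equation}\label{weakn}
\iint\big(-\eps_n\phi_n\zeta_t+\nabla u_n\cdot\nabla\zeta+\xi_n\zeta+\Psi_n'(u_n)\zeta\big)=\mathcal R_n(\zeta)
\end{equation}
for test functions $\zeta$ vanishing near $t=0$ and outside $\Omega_n$, where
$$\mathcal R_n(\zeta)=\eps_n\int(\phi_n\zeta)(-T_n)+\int_{-\infty}^{-T_n}\!\!\int\big(\nabla u_n\cdot\nabla\zeta+\Psi_n'(u_n)\zeta\big).$$
Lemma \ref{Lcac} with $V=R^{-\gamma}\le\kappa_n$, together with \eqref{exps}, \eqref{norm} and \eqref{small}, gives
\begin{equation}\label{diss}
\int_{t-R^\sigma}^t\fint_{B_R}D_{\kappa_n}(\phi_n)\le CR^{-\lambda}\qquad\text{for $t\le0$, $R\ge\delta_n$.}
\end{equation}

\smallskip\noindent{\bf Step 2: compactness.}
We may assume that $\kappa_n\to\kappa\in[1,\infty]$ and that $\Lambda_n$ converges in $[0,\infty]$. Since $\partial\Omega$ is $C^1$, $r_n\to0$ and $\Omega_n$ meets $B_1(0)$, we may also assume that $\Omega_n\to\Omega_\infty$, which is $\R^N$ or an open half--space. This means that each compact subset of $\Omega_\infty$ eventually lies in $\Omega_n$, and each compact set disjoint from $\overline{\Omega_\infty}$ eventually misses $\Omega_n$.

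By \eqref{diss} and \eqref{el1}, $\phi_n$ is bounded in $L^2_\loc$. We claim that we may take $u_n$ bounded in $L^\infty_\loc(H^1_\loc)$.
\begin{itemize}
\item[-] If $\lambda>2$, this follows from Lemma \ref{Lmor}.
\item[-] If $\Omega_\infty$ is a half--space, it follows from Poincar\'e's inequality, as $u_n$ vanishes in a fixed ball.
\item[-] In the remaining case $\Psi_n=0$ and $\Omega_\infty=\R^N$. We subtract from $u_n$ the constant $\fint_{B_1(0)}u_n(0)$. This does not affect the equation, and $u_n$ times a fixed cut--off is an admissible test function for large $n$.
\end{itemize}
Hence $u_n\to v$ strongly in $L^2_\loc$, while $\nabla u_n\rightharpoonup\nabla v$ and $\phi_n\rightharpoonup\phi=v_t$ in $L^2_\loc$. By \eqref{small} and \eqref{el2}, $F_n\to0$ in $L^{\ell'}_\loc$. By Lemma \ref{Lminty}, $\phi\in L^\ell_\loc$, and $\xi_n$ and $P_{\kappa_n}(\phi_n)$ have a common weak limit $\xi$ in $L^{\ell'}_\loc$. Both $v$ and $\xi$ vanish outside $\Omega_\infty$.

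From now on $\chi\in C_c^\infty((-\infty,0)\times\R^N)$ and $\chi\ge0$. We claim that
\begin{equation}\label{prod}
\iint\xi_nu_n\chi\to\iint\xi v\chi .
\end{equation}
This is clear if $\kappa<\infty$. Let $\kappa=\infty$, so that $\delta_n\to0$. On compact sets $\|u_n-u_n^{(\delta_n)}\|_{L^2}\le C\delta_n$. By Lemma \ref{Lmor}, $u_n^{(\delta_n)}$ is bounded in $L^\infty_\loc(L^s_\loc)$ for every $s<\lambda^*$. Thus
\begin{equation}\label{strongLs}
u_n^{(\delta_n)}\to v\quad\text{in $L^s_\loc$ for all $s<\lambda^*$,}
\end{equation}
and in particular in $L^m_\loc$. In case (B) we have $\delta_n=0$, and \eqref{prod} follows. In case (A), inequalities \eqref{el1} and \eqref{el2} give $\|\xi_n\|_{L^2}^2\le C\kappa_n^{m-2}$ on compact sets. Hence
$$\iint|\xi_n|\,|u_n-u_n^{(\delta_n)}|\,\chi\le C\big(\kappa_n^{m-2}\delta_n^2\big)^{1/2}=C\delta_n^{\sigma/2}\to0,$$
and \eqref{prod} follows again.

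\smallskip\noindent{\bf Step 3: strong convergence of the energy.}
We take $\zeta=u_n\chi$ in \eqref{weakn}. The terms containing $\eps_n$ tend to zero, and so does $\mathcal R_n(u_n\chi)$, by \eqref{small}. By \eqref{prod},
\begin{equation}\label{virial}
\iint\big(|\nabla u_n|^2+\Psi_n'(u_n)u_n\big)\chi\to-\iint\big(v\nabla v\cdot\nabla\chi+\xi v\chi\big).
\end{equation}
The kinetic part of $e_n$ tends to zero in $L^1_\loc$, by $\eps_n\to0$ and \eqref{small}. If $\Lambda_n\to\infty$, then $v=0$ by \eqref{norm}, and \eqref{virial} gives
\begin{equation}\label{goal}
e_n\to0\quad\text{in $L^1_\loc((-\infty,0)\times\R^N)$.}
\end{equation}

Suppose instead that $\Lambda_n$ is bounded. Let $\Lambda=b_\infty\lim\Lambda_n$ in case (B), and $\Lambda=0$ in case (A). In case (B) both $p$ and $(p-1)m'$ are less than $\lambda^*$. So \eqref{strongLs} and $A_n\to\infty$ give $\Psi_n'(u_n)\to\Lambda|v|^{p-2}v$ in $L^{m'}_\loc$, and also $\Psi_n'(u_n)u_n\to\Lambda|v|^p$ and $\Psi_n(u_n)\to\Lambda|v|^p/p$ in $L^1_\loc$. Passing to the limit in \eqref{weakn} with $\zeta$ fixed we get
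\begin{equation}\label{prelimit}
\xi+\Lambda|v|^{p-2}v=\Delta v\quad\text{in $(-\infty,0)\times\Omega_\infty$.}
\end{equation}
The left side is in $L^{\ell'}_\loc$. By density, at a.e.\ time the equation can be tested with any function in $H^1_0(\Omega_\infty)\cap L^\ell$ having bounded support. Testing with $v\chi$ and comparing with \eqref{virial}, we find $\iint|\nabla u_n|^2\chi\to\iint|\nabla v|^2\chi$. Thus $\nabla u_n\to\nabla v$ strongly in $L^2_\loc$, and
$$e_n\to e_\infty:=\tfrac12|\nabla v|^2+\tfrac\Lambda p|v|^p\quad\text{in $L^1_\loc((-\infty,0)\times\R^N)$.}$$

\smallskip\noindent{\bf Step 4: the limit equation.}
We are still assuming that $\Lambda_n$ is bounded. We mollify \eqref{prelimit} in time, test it with $\chi$ times the mollified $\phi$, and remove the mollification. This gives
$$\iint\xi\phi\chi=\iint\big(e_\infty\chi_t-\phi\nabla v\cdot\nabla\chi\big).$$
On the other hand, by \eqref{loc},
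$$\iint D_{\kappa_n}(\phi_n)\chi=\iint\big(e_n\chi_t-\phi_n\nabla u_n\cdot\nabla\chi+F_n\phi_n\chi\big).$$
The last term tends to zero by \eqref{el2}, \eqref{small} and \eqref{diss}. By Step 3 we get $\iint D_{\kappa_n}(\phi_n)\chi\to\iint\xi\phi\chi$. Lemma \ref{Lminty}, for the measure $\chi\,dx\,dt$, shows that $\xi=P_\kappa(\phi)$.

The bounds \eqref{norm} and \eqref{diss} pass to the limit and give \eqref{Lb}. In case (B) so does \eqref{Ls}, which holds for $u_n(t)$ uniformly. If $\Omega_\infty$ is a half--space we extend $v$ by odd reflection, which preserves the equation and, up to constants, the bounds. Lemma \ref{Liou} gives $e_\infty=0$. So \eqref{goal} holds in every case.

\smallskip\noindent{\bf Step 5: the contradiction.}
By \eqref{goal} and \eqref{norm} we have $\int_{-1}^0\int_{B_2(0)}e_n\to0$. Choose $s_n\in(-1,0)$ with $\int_{B_2(0)}e_n(s_n)\to0$. Lemma \ref{Lcac} on $(s_n,0)$, with $R=1$ and a fixed $V\le1$, yields
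$$\limsup_n\fint_{B_1(0)}e_n(0)\le CV^m .$$
For small $V$ this contradicts \eqref{norm}.
\end{proof}

\subsection{The a priori bound}
Theorem \ref{T1}--(i) is the case $\Psi=0$ of the next result.

\begin{prop}\label{Pmain}
Let \textup{(I)} hold, and let $u$ solve \eqref{G} in $Q_T$ with $\eps=1$ and $k=\infty$. Suppose either that $\Psi=0$, or that \textup{(B)} holds and $\sup_t[e(t)]_\lambda<\infty$. Then
$$\sup_{0\le t\le T}[e(t)]_\lambda\le C_TK,$$
where $C_T$ is as in Theorem \ref{T1} and may also depend on $\Psi$.
\end{prop}
\begin{proof}
We may assume $K<\infty$. If $\lambda=N$ the estimate is \eqref{glob}.

Let $m\lambda_m\le\lambda<N$. For $\delta>0$ let $S<\infty$ be the supremum of $r^\lambda\fint_{B_r}e(t)$ over $t\in[0,T]$ and all balls with $r\ge\delta$. Balls with $r\ge1$ contribute at most $CK$, by \eqref{glob}. For $\delta\le r\le1$, Lemma \ref{Lcac} gives
$$r^\lambda\fint_{B_r}e(t)\le CK+CTV^mr^\lambda+CTr^{-2}V^{2-m}S .$$
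Choose $V^{m-2}=2CTr^{-2}$. Since $\lambda\ge2m/(m-2)$, we get $S\le C_TK+S/2$. Now let $\delta\to0$.

Finally let $\lambda_m\le\lambda<\min\{N,m\lambda_m\}$. In case (B), Proposition \ref{Pkey} with $M^2=\sup_t[e(t)]_\lambda$ shows that this supremum is less than $C_0K$.

It remains to consider $\Psi=0$. Assume first that $F$ is bounded. For large finite $k$ let $u^k$ solve \eqref{G} with $\eps=1$ and data $U_0$. It exists because $P_k$ is Lipschitz. Put $M^2=C_0K$ and define $\delta$ as in Proposition \ref{Pkey}. The supremum of $r^\lambda\fint_{B_r}e^k(t)$ over balls with $r\ge\delta$ is continuous in $t$, because $\delta>0$, and it is less than $M^2$ at $t=0$. By Proposition \ref{Pkey} it cannot reach $M^2$ at a first time. Hence $u^k$ satisfies \eqref{hyp}.

Let $k\to\infty$, so that $\delta\to0$. By \eqref{glob}, the equation and Lemma \ref{Lminty}, along a subsequence $U^k(t)\rightharpoonup\tilde U(t)$ in $\cH$ for every $t$, and $P_k(u^k_t)\rightharpoonup\xi$ in $L^{m'}(Q_T)$. Moreover $\tilde u_t\in L^m(Q_T)$ and $\tilde u_{tt}-\Delta\tilde u+\xi=F$. The energy identities for $u^k$ and $\tilde u$ give
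$$\limsup_k\iint D_k(u^k_t)\le\tfrac12\|U_0\|_\cH^2-\tfrac12\|\tilde U(T)\|_\cH^2+\iint F\tilde u_t=\iint\xi\tilde u_t .$$
So $\xi=P(\tilde u_t)$, and $\tilde u=u$ by uniqueness. Weak lower semicontinuity in each ball gives $[e(t)]_\lambda\le C_0K$.

For a general $F$ we truncate it at height $j$, which does not increase $K$, and let $j\to\infty$ using \eqref{diff}.
\end{proof}

\section{Local existence}\label{S5}
\begin{prop}\label{Ploc}
Let \textup{(I--II)} hold and $R>0$. There are $T(R)\in(0,1]$ and $M(R)$ such that, if $\|U_0\|_{\cH_\lambda}\le R$, problem \eqref{P} has an $\cH_\lambda$-solution in $[0,T(R)]$ with $\|U(t)\|_{\cH_\lambda}\le M(R)$.
\end{prop}
\begin{proof}
Let $C_1$ be the constant in \eqref{key} for $T=1$. Put $M^2=C_1(2+R^2)$ and choose $T\le1$ with $TL_M\le1/2$. The set
$$\mathcal K=\big\{z\in C([0,T];H^1_0(\Omega)):\ [|\nabla z(t)|^2]_\lambda\le M^2\text{ for all }t\big\}$$
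is nonempty and closed in $C([0,T];H^1_0(\Omega))$. For $z\in\mathcal K$ let $u$ be the solution of \eqref{F} with $F=f(z)$. By \eqref{key} and \eqref{fmor},
$$\|U(t)\|^2_{\cH_\lambda}\le C_1(1+R^2+TL_M)\le M^2,$$
so $u\in\mathcal K$. By \eqref{diff2} and \eqref{lip} the map $z\mapsto u$ is a contraction. Its fixed point is the required solution.
\end{proof}

\section{Uniqueness and local well--posedness}\label{S6}
If two $\cH_\lambda$-solutions are bounded by $M$ in $\cH_\lambda$ on $[0,T]$, then \eqref{diff2}, \eqref{lip} and Gronwall's lemma give
\begin{equation}\label{stab}
\|U(t)-\tilde U(t)\|_\cH\le e^{L_Mt}\|U(0)-\tilde U(0)\|_\cH,\qquad0\le t\le T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from Proposition \ref{Ploc}, \eqref{stab} and Lemma \ref{Lid}. The first assertion in (ii) holds because $T(R)$ depends only on $R$. If $u$ were bounded up to $T_{\max}<\infty$, so would be $f(u)$, and \eqref{key} would contradict that assertion. This proves (ii).

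To prove (iii), let $T<T_{\max}$, let $\tilde u$ be any weak solution in $[0,T]$ with data $U_0$, and put $w=\tilde u-u$. Since $2\le p\le m$,
$$|f(\tilde u)-f(u)|\le C(1+|u|^{p-2})|w|+C|w|^{m-1}.$$
By Lemma \ref{LFP}--(ii), applied with $\mu$, the first term on the right has $L^2$ norm at most $C\|\nabla w\|_2$. Since $w(0)=0$, H\"older's inequality gives $\iint_{Q_t}|w|^{m-1}|w_t|\le t^{m-1}\iint_{Q_t}|w_t|^m$. Hence \eqref{diff} yields
$$\tfrac12\|W(t)\|_\cH^2+\big(2^{2-m}-Ct^{m-1}\big)\iint_{Q_t}|w_t|^m\le C\int_0^t\|W\|_\cH^2 .$$
By Gronwall's lemma $w=0$ in an interval whose length depends only on the bound for $U$ in $\cH_\lambda$ on $[0,T]$. Finitely many repetitions complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R$ bound $\|U_{0n}\|_{\cH_\lambda}$, and put
$$L=\sup_{[0,T]}[|f(u(t))|^{m'}]_\lambda,\qquad M_*^2=C_T\big(1+R^2+T(2L+1)\big).$$
Divide $[0,T]$ into intervals $[s_j,s_{j+1}]$ of length at most $T(M_*)$. We show by induction that, for large $n$, $U_n$ exists in $[0,s_j]$ and is bounded there by $M_*$ in $\cH_\lambda$. This is clear for $s_0=0$.

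Assume it for $j$. By Proposition \ref{Ploc}, $U_n$ exists in $[0,s_{j+1}]$, with a bound in $\cH_\lambda$ independent of $n$. By \eqref{stab} and \eqref{lip}, $h_n=f(u_n)-f(u)$ tends to zero in $L^2(\Omega)$, uniformly in this interval. By \eqref{fmor}, for $r\le1$,
$$r^\lambda\fint_{B_r}|h_n|^{m'}\le C\min\big\{r^{\lambda-\beta m'},\ r^{\lambda-N}\|h_n\|_2^{m'}\big\}.$$
Since $\beta m'<\lambda$, it follows that $[|h_n|^{m'}]_\lambda\to0$ uniformly. Thus $[|f(u_n)|^{m'}]_\lambda\le2L+1$ for large $n$, and \eqref{key} gives the bound $M_*$ in $[0,s_{j+1}]$. This completes the induction, and the theorem follows from \eqref{stab}.
\end{proof}

\section{Global existence}\label{S7}
\begin{proof}[Proof of Theorem \ref{T4}]
Let $\mu$ be as in \eqref{mu}. As in \cite{GT}, we add a positive potential to the energy. In case (III)--(a) we take $b\equiv1$. In case (III)--(b) we take a continuous positive function $b$ equal to $-f(s)/(|s|^{p-2}s)$ for large $|s|$. With $\Psi'(s)=b(s)|s|^{p-2}s$, the maximal solution solves \eqref{G} with $\eps=1$, $k=\infty$ and
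$$F=f(u)+\Psi'(u).$$
Conditions (I) and (B) hold with $\mu$ in place of $\lambda$.

In case (a) we have $(p-1)m'\le p$, and in case (b) the function $F$ is bounded. In both cases
\begin{equation}\label{Fe}
|F|^{m'}\le C(1+e)\quad\text{in $\Omega$.}
\end{equation}
Moreover $[e(t)]_\mu$ is bounded on compact subintervals of $[0,T_{\max})$. Indeed $p<\mu^*$, so \eqref{Ls} gives $\fint_{B_r}|u|^p\le Cr^{-p(\mu-2)/2}\le Cr^{-\mu}$ for $r\le1$.

Let $[t_0,t_1]\subset[0,T_{\max})$ have length at most $1$, and let $S=\sup_{[t_0,t_1]}[e(t)]_\mu$. Proposition \ref{Pmain} and \eqref{Fe} give
$$S\le C\big(1+[e(t_0)]_\mu+(t_1-t_0)(1+S)\big),$$
with $C$ independent of the solution and of $t_0,t_1$. Hence $S\le C'(1+[e(t_0)]_\mu)$ whenever $t_1-t_0\le1/(2C)$.

If $T_{\max}$ were finite, finitely many such steps would bound $[e(t)]_\mu$ on $[0,T_{\max})$. By the last assertion of Lemma \ref{Lsource}, $[|f(u(t))|^{m'}]_\lambda$ would be bounded too. Then \eqref{key} would bound $\|U(t)\|_{\cH_\lambda}$, in contradiction with Theorem \ref{T2}--(ii).
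\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Take $\lambda=\min\{\lambda_m,N\}$. The data belong to $\cH_\lambda$. If $p\le m$ then $(p-2)(\lambda-2)\le(m-2)\lambda_m=2$, which is the second condition in \eqref{growth}. If $m\ge3$ then $\lambda\le2$, and that condition holds for every $p$. Now apply Theorems \ref{T2} and \ref{T4}, and Lemma \ref{Lmor} when $m>3$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{T1}--(ii)}\label{SA}
We may assume $0\in\Omega$. Let $z$ solve $z_{tt}=\Delta z$ in $\R\times\R^N$, with smooth compactly supported data such that $\fint_{B_1(0)}|\nabla_{t,x}z(0)|^2=1$. Its energy is constant, and $\|\nabla_{t,x}z(t)\|_\infty\to0$ as $|t|\to\infty$. Since $0<\lambda<N$, it follows that
$$a_j:=\big[\,|\nabla_{t,x}z(-j)|^2\,\big]_\lambda^{1/2}\to0\quad\text{as $j\to\infty$.}$$
Fix $j$ and put $\hat z(t,x)=a_j^{-1}r^{1-\beta}z(t/r-j,\,x/r)$. For small $r$ this function is compactly supported in $\Omega$ when $0\le t\le jr$. Its initial data have norm $1$ in $\cH_\lambda$, while
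$$r^\lambda\fint_{B_r(0)}|\nabla_{t,x}\hat z(jr)|^2=a_j^{-2}.$$
It solves \eqref{F} with $F=P(\hat z_t)$. Let $u$ solve \eqref{F} with $F=0$ and the same data. By \eqref{diff2},
$$r^{\beta-N/2}\|\nabla_{t,x}(u-\hat z)(jr)\|_2\le r^{\beta-N/2}\int_0^{jr}\|P(\hat z_t)\|_2\le C_j\,r^{1-\beta(m-2)} .$$
The last exponent is positive because $\lambda<\lambda_m$. So we can choose $r=r_j\le j^{-2}$ so small that $\|U(jr_j)\|_{\cH_\lambda}\ge1/(2a_j)$. This proves the statement with $t_j=jr_j$.\qed

\end{document}
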